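\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assump}[theorem]{Assumptions}
\numberwithin{equation}{section}

\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\eps}{\varepsilon}
\newcommand{\oo}{\Omega}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\T}{\mathcal{T}_\eps}
\newcommand{\F}{\mathcal{F}_\eps}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\nY}{\nabla_{\!y}}
\newcommand{\hu}{\widehat u}
\newcommand{\hth}{\widehat\theta}
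\newcommand{\per}{\mathrm{per}}
\newcommand{\eff}{\mathrm{eff}}

\begin{document}
\title{Global solutions and corrector estimates for a\\
thermo-diffusion model without mollified gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study a Smoluchowski--Soret--Dufour system with slow heat conduction and weak
thermal coupling in a periodically perforated domain. The coupling terms are
products of concentration and temperature gradients, and earlier work in several
space dimensions mollifies one of the factors. We remove the mollifier. In every
dimension, for bounded measurable coefficients and data of any size, we show that
the system has a unique global solution once the period $\eps$ is small. The
concentrations are H\"older continuous uniformly in $\eps$ and in time. We then
identify the two-scale limit, solve it globally, and prove corrector estimates of
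the optimal order $\sqrt\eps$. The limit contains a Soret drift which the
mollified model loses.
\end{abstract}

\section{Introduction}

We consider $N$ populations of colloids, with concentrations $u_\eps$, which
diffuse and coagulate at temperature $\theta_\eps$ in a medium of period $\eps$.
The diffusivities are of order one, the heat conductivity is of order $\eps^2$,
and the Soret and Dufour effects enter through the products
$\eps\nabla u_\eps\cdot\nabla\theta_\eps$. This is the model of Muntean and
Reichelt \cite{MR}, with the actual gradients in place of the mollified ones. We
prove that it is globally solvable for small $\eps$ and that
\begin{align}\label{main}
&\|\T u_\eps-u\|_{L^\infty(0,T;L^2(\oo\times Y_*))}
+\|\T(\nabla u_\eps)-(\nabla u+\nY U)\|_{L^2((0,T)\times\oo\times Y_*)}\nonumber\\
&+\|\T\theta_\eps-\Theta\|_{L^\infty(0,T;L^2(\oo\times Y_*))}
+\|\T(\eps\nabla\theta_\eps)-\nY\Theta\|_{L^2((0,T)\times\oo\times Y_*)}
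\le C\sqrt\eps .
\end{align}
Here $\T$ is the unfolding operator, $Y_*$ is the perforated cell, $U$ is the
usual corrector, and $(u,\Theta)$ solves a new two-scale system.

The thermo-diffusion system was introduced and homogenized in \cite{KAM}.
Corrector estimates were obtained in \cite{KM} and, for slow heat conduction, in
\cite{MR}. These papers replace one gradient in each product by
$\nabla^\delta=\nabla J_\delta*$ with a fixed $\delta>0$, which makes the
coupling a bounded drift. Aiki and Muntean \cite{AM} dispense with one of the two
mollifiers for constant coefficients in a smooth domain, and remark that the
other can be removed only in one space dimension. Without mollifiers the system
has quadratic growth in the gradient, which is critical for regularity. The
classical theory of such systems requires a smallness condition \cite{GS}. The
large-data results of \cite{BF,XZ} cover products of the present type, but they
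use the same elliptic operator in all equations. Here the operators are unrelated
and have measurable coefficients. To our knowledge, neither the global
solvability nor the homogenization of the unmollified system was known for
$d\ge2$.

Our main observation is that the separation of scales can replace smallness of
the data. At lengths between $\eps$ and $1$ the temperature oscillates too fast
for its gradient to act coherently on $\nabla u_\eps$, so the Soret term nearly
cancels on each cell (Lemma \ref{lem:improve}). This keeps the oscillation of
$u_\eps$ small at one fixed length. Small oscillation of $u_\eps$ alone then
gives regularity at all smaller lengths (Lemma \ref{lem:small}), in the spirit of
\cite{GS}. For \eqref{main} we combine unfolding \cite{CDZ}, Griso's periodicity
defect \cite{Gr}, and the smoothing and multiplier techniques of Zhikov and
Pastukhova \cite{ZP} with a weighted energy estimate. The weight rests on the
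familiar idea that potentials of Kato class are negligible perturbations, cf.\
\cite{Zh}.

Section \ref{sec:model} presents the model and solves the microscopic problem
(Theorem \ref{thm:eps}) and the limit problem (Theorem \ref{thm:lim}). Section
\ref{sec:corr} proves \eqref{main} (Theorem \ref{thm:main}). In Section
\ref{sec:disc} we show that the rate is optimal and compare the limit with that
of \cite{MR}. The linear estimates used throughout are collected in Appendix
\ref{app}.

\section{The unmollified thermo-diffusion model}\label{sec:model}

\subsection{Equations, assumptions and notation}

\begin{assump}\label{as:dom}
Let $d\ge2$, $Y=(0,1)^d$, $\oo=\prod_j(0,l_j)$ with $l_j\in\mathbb N$, and
$1/\eps\in\mathbb N$. The pore space $\cO\subseteq\rr^d$ is open and
$\mathbb Z^d$-periodic. For every open box $Q$ with integer vertices,
$\cO\cap Q$ is a connected Lipschitz domain. The set $\partial\cO\cap\partial Y$
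has surface measure zero.
\end{assump}

Isolated holes, pipe structures and $\cO=\rr^d$ are admissible. We put
$Y_*=\cO\cap Y$, $\Gamma=\partial\cO\cap Y$, $\oo_\eps=\oo\cap\eps\cO$,
$\Gamma_\eps=\oo\cap\eps\partial\cO$, and $A^\eps(x)=A(x/\eps)$ for periodic $A$.
The unknowns $u_\eps=(u_{\eps,1},\dots,u_{\eps,N})$ and $\theta_\eps$ satisfy
\begin{equation}\label{P}
\begin{aligned}
\dot u_{\eps,i}&=\DIV(\DD_i^\eps\nabla u_{\eps,i})
+\tau_i^\eps\nabla u_{\eps,i}\cdot\eps\nabla\theta_\eps+R_i(u_\eps)
&&\text{in }\oo_\eps,\\
\dot\theta_\eps&=\DIV(\eps^2\KK^\eps\nabla\theta_\eps)
+\textstyle\sum_i\mu_i^\eps\nabla u_{\eps,i}\cdot\eps\nabla\theta_\eps
&&\text{in }\oo_\eps,\\
-\DD_i^\eps\nabla u_{\eps,i}\cdot\nu&=\eps a(u_{\eps,i}-v_{\eps,i}),\qquad
-\eps^2\KK^\eps\nabla\theta_\eps\cdot\nu=\eps g\theta_\eps
&&\text{on }\Gamma_\eps,
\end{aligned}
\end{equation}
with zero fluxes on the rest of $\partial\oo_\eps$ and initial values
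$(u^0_\eps,\theta^0_\eps)$.

\begin{assump}\label{as:data}\leavevmode
\begin{enumerate}
\item[(i)] $\DD_i,\KK,\tau_i,\mu_i$ are periodic, bounded, measurable matrix
fields. The fields $\DD_i,\KK$ are symmetric and uniformly elliptic, and
$a,g\ge0$.
\item[(ii)] $R:\rr^N\to\rr^N$ is locally Lipschitz. There is a compact box
$\cB=\prod_i[m_i,M_i]$ such that $R_i\ge0$ on its face $s_i=m_i$ and $R_i\le0$ on
its face $s_i=M_i$.
\item[(iii)] $v_\eps=\mathbb V(t,x,x/\eps)$, where $\mathbb V$ is $\cB$-valued,
measurable in $(t,y)$, periodic in $y$ and uniformly Lipschitz in $x$.
\item[(iv)] $u^0_\eps$ is $\cB$-valued and
$\Lip u^0_\eps+\|\theta^0_\eps\|_\infty+\eps\Lip\theta^0_\eps\le M_0$.
\end{enumerate}
\end{assump}

None of these quantities is assumed to be small. The Smoluchowski rates
\[
R_i(s)=\tfrac12\sum_{j+k=i}\beta_{jk}s_js_k-s_i\sum_j\beta_{ij}s_j,
\qquad \beta_{jk}>0,
\]
satisfy (ii) with $m_i=0$ and arbitrarily large $M_i$, chosen successively.

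From now on we suppress the species index. The expressions $\DD\nabla u$ and
$\tau\nabla u\cdot q$ are read componentwise, whereas $\mu\nabla u\cdot q$
includes the sum over $i$. A \emph{weak solution} on $[0,T]$ has bounded
components in $C([0,T];L^2)\cap L^2(0,T;H^1)$ and satisfies \eqref{P} for test
functions in $H^1\cap L^\infty$. For such functions, the usual energy identities
follow by regularization in time.

We write $\|\cdot\|$ for the spatial $L^2$ norm and $\|\cdot\|_\infty$ for the
supremum norm. For a function $w$ and a measure $\ff$ on space-time we set
\[
\osc_rw=\sup_{|x-x'|\le r,\ |t-t'|\le r^2}|w(t,x)-w(t',x')|,\qquad
[\ff]_r=\sup_{x,\ |I|\le r^2}r^{-d}\,|\ff|(I\times B_r(x)),
\]
where $I\subset(0,T)$ is an interval. By covering, $[\ff]_r$ and $[\ff]_{r'}$ are
comparable up to a factor depending only on $r/r'$. The exponent
$\gamma_0\in(0,1)$ is the De Giorgi--Nash exponent from Appendix \ref{app}, and
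$\gamma=\gamma_0/2$. Constants do not depend on $\eps$ unless we say so.

\subsection{Global existence and uniform estimates}

\begin{theorem}\label{thm:eps}
Under Assumptions \ref{as:dom} and \ref{as:data} there are $\eps_0,C>0$ with the
following property. For $\eps\le\eps_0$, problem \eqref{P} has a continuous weak
solution on $[0,\infty)$. It satisfies $u_\eps\in\cB$, $|\theta_\eps|\le M_0$
and, uniformly in time,
\begin{equation}\label{unif}
\osc_ru_\eps+[\,|\nabla u_\eps|^2]_r^{1/2}\le Cr^\gamma,\qquad
[\,|\eps\nabla\theta_\eps|^2]_r\le C\qquad(0<r\le1).
\end{equation}
It is the only weak solution whose concentrations are continuous on
$[0,\infty)\times\overline{\oo}_\eps$.
\end{theorem}

In this subsection we drop the index $\eps$ from the unknowns, and no constant
depends on $T$. Let $\Pi_k$ be the projection onto the ball of radius $k$. We
define problem $(\mathrm P_k)$ by applying $\Pi_k$ to $\nabla u_i$ and to
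$\eps\nabla\theta$ in the coupling terms, and by composing $R$ with the
projection onto $\cB$. Its nonlinearities are bounded and globally Lipschitz, so
the contraction principle gives a unique solution. The coupling terms are bounded
by $Ck|\nabla u_i|$ and $Ck|\eps\nabla\theta|$, respectively. Testing with
$(u_i-M_i)_+$, $(m_i-u_i)_+$ and $(\pm\theta-M_0)_+$ therefore gives
\begin{equation}\label{max}
u\in\cB,\qquad|\theta|\le M_0 .
\end{equation}

Let $\cL$ and $\cL'$ be the Neumann realizations of $-\DIV\DD^\eps\nabla$ and
$-\DIV\KK^\eps\nabla$. We write the equations as $\dot u+\cL u=\ff_1$ and
$\dot\theta+\eps^2\cL'\theta=\ff_2$, where the measures $\ff_j$ include the
surface terms. Put
\[
E_u(r)=[\,|\nabla u|^2]_r,\qquad E_\theta(r)=[\,|\eps\nabla\theta|^2]_r,\qquad
F(r)=[\,|\nabla u|\,|\eps\nabla\theta|\,]_r+r .
\]
Since $\eps\mathcal H^{d-1}(\Gamma_\eps\cap B_r)\le Cr^{d-1}$ for $r\le1$, we
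have
\begin{equation}\label{F}
[\ff_1]_r+[\ff_2]_r\le CF(r),\qquad F(r)\le\sqrt{E_u(r)E_\theta(r)}+r,
\end{equation}
with $C$ independent of $k$.

\begin{lemma}[Small oscillation implies regularity]\label{lem:small}
There are $\omega_0,\rho_0,\eps_1,C_*>0$, independent of $k$, with the following
property. If $\eps\le\eps_1$, $\rho\le\rho_0$, and the solution of
$(\mathrm P_k)$ satisfies $\osc_\rho u\le\omega_0$ on $[0,T]$, then
\begin{equation}\label{reg}
\osc_ru+F(r)+E_u(r)^{1/2}\le C_*(r/\rho)^\gamma,\qquad E_\theta(r)\le C_*
\qquad(0<r\le\rho).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: Energy bounds.} Let $r\le\rho/2$ and $\omega=\osc_{2r}u$. Lemma
\ref{lem:lin}(i) gives $E_u\le C\omega(\omega+F)$ and $E_\theta\le C(1+F)$. By
\eqref{F}, we get $F\le C(\omega+\sqrt{\omega F}+\sqrt\omega F)+r$. For small
$\omega_0$ we can absorb $F$ and obtain
\begin{equation}\label{s1}
F(r)+E_u(r)^{1/2}\le C(\osc_{2r}u+r),\qquad E_\theta(r)\le C .
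\end{equation}

\emph{Step 2: The thermal energy is small at smaller lengths.} Let $s\le r/2$ and
consider $Q=(t',t_1)\times B_s(x)$ with $t_1-t'\le s^2$. Put $t_0=(t_1-r^2)_+$
and $h(t)=e^{-(t-t_0)\eps^2\cL'}\theta(t_0)$, so that $|h|\le M_0$. We test the
equation for $\theta-h$ on $(t_0,t_1)$ with $\zeta^2(\theta-h)$, where $\zeta$ is
a spatial cut-off at length $r$. This gives
\[
\int_Q|\eps\nabla(\theta-h)|^2\le Cr^d(\eps^2+F(r)).
\]
Testing the equation for $h$ on $(t',t_1)$ with $\zeta^2h$, where $\zeta$ is now
a cut-off at length $s$, gives
\[
\int_Q|\eps\nabla h|^2\le Cs^d\big(\|h(t_1)-h(t')\|_\infty+\eps^2\big).
\]
If $t_0>0$, then \eqref{gauss} shows that $|\dot h|\le Cr^{-2}$ on $(t',t_1)$. If
$t_0=0$, it shows that
$|h-\theta_\eps^0|\le C\eps\sqrt{t_1}\Lip\theta^0_\eps\le Cr$. Together with
\eqref{s1}, we find
\[
E_\theta(s)\le C(s/r)^2+C(r/s)^d(\omega_0+\rho_0+\eps_1^2).
\]
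Given $\eta>0$, we first fix the ratio $\vartheta=s/r$ and then
$\omega_0,\rho_0,\eps_1$ so that $E_\theta(s)\le\eta^2$ for all
$s\le\vartheta\rho/2$.

\emph{Step 3: Absorption.} The number
$H=\sup_{r\le\rho}(\rho/r)^\gamma\osc_ru$ is finite by Lemma \ref{lem:lin}(ii),
because $[\ff_1]_r\le C_kr$. For $s\le\vartheta\rho/2$, estimates \eqref{F} and
\eqref{s1} yield
\[
F(s)\le C\eta\osc_{2s}u+Cs\le C(\eta H+1)(s/\rho)^\gamma .
\]
For $\vartheta\rho/2\le s\le\rho$ we have
$F(s)\le C\le C\vartheta^{-\gamma}(s/\rho)^\gamma$. Lemma \ref{lem:lin}(ii) now
gives $H\le C\eta H+C\vartheta^{-\gamma}$, with $C$ independent of $\eta$. We
choose $\eta=1/(2C)$. Then $H$ is bounded, and \eqref{reg} follows from
\eqref{s1}.
\end{proof}

The next lemma improves the hypothesis of the previous one. It concerns the
untruncated problem, since it uses that $\eps\nabla\theta$ is a gradient.

\begin{lemma}[Cancellation in the Soret term]\label{lem:improve}
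There are $\rho\le\min\{\rho_0,\omega_0/(2M_0)\}$ and $\eps_0\le\eps_1$ such
that, for $\eps\le\eps_0$, every weak solution of \eqref{P} on $[0,T]$ with
\eqref{max} and \eqref{reg} satisfies $\osc_\rho u\le\omega_0/2$.
\end{lemma}

\begin{proof}
\emph{Step 1: An inequality on one cell.} Let $Z=\eps(j+Y_*)\subset\oo_\eps$ with
$j\in\mathbb Z^d$, and let $Z^+=\oo_\eps\cap\eps(j+(-1,2)^d)$. We claim that for
every $\eta>0$ and $h\in D(\cL)$,
\begin{equation}\label{cell}
\Big|\int_Z\tau^\eps\nabla h\cdot\eps\nabla\theta\Big|
\le\big(\eta\|\eps\nabla\theta\|_{L^2(Z)}+C_\eta\|\theta\|_{L^2(Z)}\big)
\big(\|\nabla h\|_{L^2(Z^+)}+\eps\|\cL h\|_{L^2(Z^+)}\big).
\end{equation}
We rescale to $\eps=1$; only finitely many shapes $Z^+$ occur. Normalize $h$ to
have mean zero on $Z^+$ and the last factor to equal one. These functions $h$
form a precompact set in $L^2(Z^+)$. By Caccioppoli's inequality for their
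differences, their gradients form a precompact set in $L^2(Z)$. Hence
$\tau\nabla h$ is within distance $\eta$ of one of finitely many fields in
$C_c^\infty(Z)$. Integration by parts against that field proves \eqref{cell}.

\emph{Step 2: Cell averages.} Let $f=\tau^\eps\nabla u\cdot\eps\nabla\theta$, and
let $\bar f(t,x)$ be the mean of $f(t,\cdot)$ over the cell containing $x$. Let
$\eps\le\rho$ and $s=\vartheta\rho$ with $\vartheta<1$, and put
$h(t)=e^{-s^2\cL}u(t)$. By \eqref{gauss}, \eqref{max} and \eqref{reg},
\[
\|u-h\|_\infty\le C\vartheta^\gamma,\qquad\|\cL h\|_\infty\le Cs^{-2},\qquad
[\ff_1-e^{-s^2\cL}\ff_1]_\rho\le C .
\]
The last measure is the right-hand side of the equation for $u-h$. Thus Lemma
\ref{lem:lin}(i) gives $[\,|\nabla(u-h)|^2]_\rho\le C\vartheta^\gamma$, and
consequently $[\,|\nabla h|^2]_\rho\le C$. We split
$\nabla u=\nabla(u-h)+\nabla h$ and apply \eqref{cell} to the second part. Then
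we sum over the cells meeting a ball of radius $\rho$ and integrate over a time
interval of length at most $\rho^2$. The Cauchy--Schwarz inequality gives
\[
[\bar f]_\rho\le C\vartheta^{\gamma/2}
+C(\eta+C_\eta\rho)(1+\eps\rho s^{-2})
\le C\vartheta^{\gamma/2}+C(\eta+C_\eta\rho)\vartheta^{-2}.
\]
Choosing first $\vartheta$ and then $\eta$, we conclude that
\begin{equation}\label{fbar}
[\bar f]_\rho\to0\quad\text{as }\rho\to0,\ \text{uniformly for }\eps\le\rho .
\end{equation}

\emph{Step 3: Decay of the oscillation.} Take $\Lambda\ge2$ with
$\Lambda\rho\le1$, and a new parameter $\vartheta<1$. To compare the values of
$u$ at two points of parabolic distance at most $\rho$, we use Duhamel's formula
starting from $t_0=(t-\Lambda^2\rho^2)_+$, where $t$ is the later time. The free
evolution of $u(t_0)$ changes between the two points by at most
$C\Lambda^{-\gamma_0}$ if $t_0>0$, and by at most $C\Lambda\rho$ if $t_0=0$.

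We bound the Duhamel integral at each of the two points. By \eqref{pot} and
\eqref{reg}, time lags below $(\vartheta\rho)^2$ contribute at most
$C\vartheta^\gamma$. For larger lags we write
$\ff_1=\bar f+(f-\bar f)+(\ff_1-f)$ and note that $[\ff_1-f]_\rho\le C\rho$. The
function $f-\bar f$ has mean zero on each cell. For small $\eps/(\vartheta\rho)$,
the oscillation of the kernel on a cell is at most
$C(\eps/(\vartheta\rho))^{\gamma_0}$ times its Gaussian bound. Therefore
\[
\osc_\rho u\le C\big(\Lambda^{-\gamma_0}+\vartheta^\gamma\big)
+C_{\Lambda,\vartheta}\big(\rho+[\bar f]_\rho+(\eps/\rho)^{\gamma_0}\big).
\]
We fix $\Lambda$ and $\vartheta$, then $\rho$ by means of \eqref{fbar}, and
finally $\eps_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eps}]
Fix $\rho$ and $\eps\le\eps_0$ as in Lemma \ref{lem:improve}, and let $T>0$. Let
$(u^k,\theta^k)$ solve $(\mathrm P_k)$; it is continuous by Lemma
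\ref{lem:lin}(ii). Let $T_k\le T$ be the largest time such that
$\osc_\rho u^k\le\omega_0$ on $[0,T_k]$. If $T_k<T$, this oscillation equals
$\omega_0$. Along a subsequence, $T_k\to T_*$.

On $[0,T_k]$ we have \eqref{reg}. Lemma \ref{lem:lin}(ii) for the operator
$\eps^2\cL'$ then gives $\osc_r\theta^k\le C_\eps r^\gamma$. Hence the functions,
frozen after the time $T_k$, converge uniformly along a further subsequence to a
pair $(u,\theta)$. The measures $\ff_j$ have uniformly bounded mass. Testing the
difference of two equations with the difference of the solutions, we see that the
gradients converge strongly in $L^2((0,T')\times\oo_\eps)$ for $T'<T_*$. So
$(u,\theta)$ solves \eqref{P} on $[0,T']$ and satisfies \eqref{reg}.

By Lemma \ref{lem:improve}, $\osc_\rho u\le\omega_0/2$ on $[0,T_*]$; for $T_*=0$
this follows from $M_0\rho\le\omega_0/2$. Uniform convergence forces $T_k=T$ for
large $k$. We thus have a solution on $[0,T]$ with \eqref{unif}.

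For this solution, Lemma \ref{lem:lin}(i) also gives
$E_\theta(r)\le C_\eps r^{2\gamma}$. It is therefore an admissible pair
$(\hu,\hth)$ in Lemma \ref{lem:stab} below, with zero residuals and a constant
$\Lambda$ depending on $\eps$. (The proof of that lemma uses only Appendix
\ref{app}.) Any other weak solution with continuous concentrations coincides with
ours as long as the concentrations differ by at most $\omega_1$, and hence on all
of $[0,T]$. Since $T$ was arbitrary, the solution is global.
\end{proof}

\subsection{The limit system}

For each species let $\chi=(\chi^1,\dots,\chi^d)$ be the periodic corrector with
mean zero. Thus $P\xi:=\xi+\nY(\chi\cdot\xi)$ satisfies
$\int_{Y_*}\DD P\xi\cdot\nY\Phi\dd y=0$ for all $\xi\in\rr^d$ and
$\Phi\in H^1_\per(Y_*)$. The matrix $d_\eff=\int_{Y_*}\DD P\dd y$ is symmetric
and positive definite. With $U=\chi\cdot\nabla u$ we have
$\nabla u+\nY U=P\nabla u$. The limit system is
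\begin{equation}\label{P0}
\begin{aligned}
|Y_*|\dot u&=\DIV(d_\eff\nabla u)+b\cdot\nabla u+|Y_*|R(u)
-a\int_\Gamma(u-\mathbb V)\dd\mathcal H^{d-1}&&\text{in }\oo,\\
\dot\Theta&=\DIV_{\!y}(\KK\nY\Theta)+\mu P\nabla u\cdot\nY\Theta
&&\text{in }\oo\times Y_*,
\end{aligned}
\end{equation}
where the \emph{Soret drift} of the $i$-th species is
\begin{equation}\label{drift}
b_i(t,x)=\int_{Y_*}(\tau_iP_i)^{\top}\nY\Theta(t,x,y)\dd y .
\end{equation}
We impose $d_\eff\nabla u\cdot\nu=0$ on $\partial\oo$,
$-\KK\nY\Theta\cdot\nu=g\Theta$ on $\Gamma$, periodicity in $y$, and initial
values $(u^0,\Theta^0)$. From here on, constants may depend on $T$.

\begin{theorem}\label{thm:lim}
Let $u^0:\oo\to\cB$ and $\Theta^0:\oo\times\cO\to\rr$ be Lipschitz, with
$\Theta^0$ periodic in $y$. For every $T>0$, system \eqref{P0} has a unique
solution with $u\in L^\infty(0,T;W^{1,\infty}(\oo))$ and
$\Theta\in L^\infty((0,T)\times\oo;H^1_\per(Y_*))$. Moreover, $\Theta$ is
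bounded,
\begin{gather*}
u\in H^1(0,T;L^2(\oo))\cap L^2(0,T;H^2(\oo)),\\
\Theta\in L^\infty(0,T;H^1(\oo;L^2(Y_*)))\cap L^2(0,T;H^1(\oo;H^1(Y_*))),
\end{gather*}
and, for $r\le1$ and almost every $x$,
\begin{equation}\label{limmor}
\osc_ru\le Cr^\gamma,\qquad[\,|\nY\Theta(\cdot,x,\cdot)|^2]_r\le Cr^{2\gamma}.
\end{equation}
\end{theorem}

The matrix $P$ is unbounded in general. The following substitute will be enough:
$\chi$ is bounded, and for $r\le1$ and $\Phi\in H^1(Y_*)$,
\begin{equation}\label{mult}
\int_{B_r(y)\cap\cO}|P|^2\le Cr^{d-2+2\gamma_0},\qquad
\|P\Phi\|\le C\|\Phi\|_{H^1(Y_*)}^{1-\gamma_0}\|\Phi\|^{\gamma_0}.
\end{equation}
Indeed, $w=y_j+\chi^j$ solves the homogeneous conormal problem in $\cO$, so it is
locally of class $C^{\gamma_0}$ up to the boundary. Extend $\Phi$ to $\rr^d$,
boundedly in $L^2$ and in $H^1$. Testing with $(w-w(y))\zeta^2\Phi^2$, where
$\zeta$ is a cut-off at length $r$, gives
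\[
\int_{B_r(y)\cap\cO}|\nabla w|^2\Phi^2
\le Cr^{2\gamma_0}\int_{B_{2r}(y)}\big(|\nabla\Phi|^2+r^{-2}\Phi^2\big).
\]
The same test with $\Phi=1$ gives the first bound. For the second, we sum over a
cover of $Y_*$ with $r=\|\Phi\|/\|\Phi\|_{H^1}$.

\begin{lemma}\label{lem:cell}
Let $\xi\in L^\infty(0,T;\rr^{N\times d})$ with $|\xi|\le L$ and $L\ge1$, and let
$\Theta^0=\Theta^0(y)$ be periodic and Lipschitz. The cell problem
$\dot\Theta=\DIV_{\!y}(\KK\nY\Theta)+\mu P\xi\cdot\nY\Theta$, with the boundary
conditions above, has a unique solution in $C([0,T];H^1_\per(Y_*))$. It has the
following properties.
\begin{enumerate}
\item[(i)] $|\Theta|\le\|\Theta^0\|_\infty$, $\|\Theta(t)\|_{H^1}\le C_L$, and
$[\,|\nY\Theta|^2]_r\le C_Lr^{2\gamma}$ for $r\le1$.
\item[(ii)] If $\Theta'$ belongs to data $(\xi',\Theta'^{\,0})$ with the same
bounds, then
\[
\|\Theta-\Theta'\|_{L^\infty(0,T;L^2)\cap L^2(0,T;H^1)}
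\le C_L\big(\|\xi-\xi'\|_{L^2(0,T)}+\|\Theta^0-\Theta'^{\,0}\|\big).
\]
For equal initial values,
$\|\Theta(t)-\Theta'(t)\|_{H^1}\le C_L\|\xi-\xi'\|_{L^\infty(0,t)}$.
\item[(iii)] With $p(s)=s^{1/3}+s$ and $C$ independent of $L$, we have
$\int_I\|\nY\Theta\|^2\dd t\le Cp(L^2|I|)$ for every interval $I\subset(0,T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cK$ be the periodic Robin realization of $-\DIV_{\!y}\KK\nY$. Its semigroup
contracts $L^\infty$ and maps $L^2$ to $H^1$ with norm at most $Ct^{-1/2}$. By
\eqref{mult} and duality,
\[
\|e^{-t\cK}(\mu P\xi\cdot q)\|_{H^1}\le C|\xi|\,t^{-1+\gamma_0/2}\|q\|
\qquad(q\in L^2(Y_*)).
\]
Duhamel's formula is thus a Volterra equation in $H^1$ with an integrable kernel.
This gives existence, uniqueness and the two estimates in $H^1$ at fixed times.

By \eqref{mult}, $\|\nY\Phi\|\,\|P\Phi\|\le\eta\|\nY\Phi\|^2+C_\eta\|\Phi\|^2$.
Testing with $(\pm\Theta-\|\Theta^0\|_\infty)_+$ therefore gives the maximum
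principle. Testing with $\Theta-\Theta'$ gives the first estimate in (ii), the
source term being bounded by $C_L|\xi-\xi'|\,\|\Theta-\Theta'\|_{H^1}$.

Let $\ff$ consist of the drift and surface terms. By \eqref{mult},
$[\ff]_r\le C_Lr^{\gamma_0}[\,|\nY\Theta|^2]_r^{1/2}+Cr$. Lemma \ref{lem:lin}(i)
shows that $[\,|\nY\Theta|^2]_r\le C_L$, so $[\ff]_r\le C_Lr^{\gamma_0}$. Lemma
\ref{lem:lin}(ii) gives $\osc_r\Theta\le C_Lr^\gamma$, and a second use of Lemma
\ref{lem:lin}(i) completes the proof of (i).

For (iii), we test with $\Theta$ and use only $P\in L^2$ and the maximum
principle. This gives $\int_I\|\nY\Theta\|^2\le C(1+L^2|I|)$, which settles the
case $L^2|I|\ge1$. Otherwise put $\ell=2(|I|/L)^{2/3}$, so that
$2|I|\le\ell\le2L^{-2}$. Let $t_1=\sup I$, $t_0=(t_1-\ell)_+$ and
$h=e^{-(t-t_0)\cK}\Theta(t_0)$. Then $\|\nY h\|^2\le C/\ell$ on $I$. Testing with
the bounded function $\Theta-h$ gives
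\[
\int_{t_0}^{t_1}\|\nY(\Theta-h)\|^2\le CL\int_{t_0}^{t_1}\|\nY\Theta\|
\le CL\sqrt\ell .
\]
Hence $\int_I\|\nY\Theta\|^2\le C(|I|/\ell+L\sqrt\ell)\le C(L^2|I|)^{1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lim}]
Let $\cA$ be the Neumann realization of $-|Y_*|^{-1}\DIV d_\eff\nabla$ in $\oo$.
We replace $\nabla u_i$ by $\Pi_k\nabla u_i$ in both coupling terms and compose
$R$ with the projection onto $\cB$. By Lemma \ref{lem:cell}, the lower-order part
of the $u$-equation is then a Lipschitz map from $L^\infty(0,t;W^{1,\infty})$ to
$L^\infty((0,t)\times\oo)$, for every $t\le T$. By \eqref{grad}, an iterate of
the Duhamel map is a contraction. The truncated system therefore has a unique
solution, and $u\in\cB$ by the maximum principle. It remains to bound
$L=\max\{1,\|\nabla u\|_\infty\}$ independently of $k$.

We approximate $\tau P$ in $L^2(Y_*)$ by fields in $C_c^\infty(Y_*)$ and
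integrate by parts in \eqref{drift}. As $\Theta$ is bounded, this gives
$|b|\le\eta\|\nY\Theta\|_{L^2(Y_*)}+C_\eta$ for every $\eta>0$. By Lemma
\ref{lem:cell}(iii),
\[
\operatorname*{ess\,sup}_x\Big(\int_I|b(t,x)|^2\dd t\Big)^{1/2}
\le C\eta\,p(L^2|I|)^{1/2}+C_\eta|I|^{1/2}.
\]
Let $1\le\Lambda\le L$ and $\ell=\Lambda^2/L^2$. We apply \eqref{grad} to
Duhamel's formula on $((t-\ell)_+,t)$ and split the time integral dyadically.
This yields
\begin{align*}
\|\nabla u(t)\|_\infty
&\le C+C\ell^{-1/2}
+CL\sum_{j\ge0}\big(\eta\,p(2^{-j}\Lambda^2)^{1/2}+C_\eta(2^{-j}\ell)^{1/2}\big)\\
&\le C+C(\Lambda^{-1}+\eta\Lambda)L+C_\eta\Lambda .
\end{align*}
Fix $\Lambda$ and then $\eta$ so that $C(\Lambda^{-1}+\eta\Lambda)\le1/2$. Either
$L<\Lambda$, or the last estimate bounds $L$. The truncation is thus inactive for
large $k$, which proves existence. Uniqueness follows from uniqueness for the
truncated systems.

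Now $\dot u+\cA u$ is bounded. Maximal $L^2$ regularity and the inclusion
$D(\cA)\subset H^2(\oo)$ for convex domains \cite[Thm.~3.2.1.3]{Grisvard} give
the Sobolev regularity of $u$. That of $\Theta$ follows from Lemma
\ref{lem:cell}(ii) by difference quotients in $x$. Finally, \eqref{limmor}
follows from Lemmas \ref{lem:lin}(ii) and \ref{lem:cell}(i).
\end{proof}

\section{Corrector estimates}\label{sec:corr}

\subsection{Unfolding and folding operators}

The unfolding operator is $(\T\phi)(x,y)=\phi(\eps[x/\eps]+\eps y)$, where
$[x/\eps]$ is the componentwise integer part. It is multiplicative, and
\cite{CDZ}
\[
\int_{\oo_\eps}\phi=\int_{\oo\times Y_*}\T\phi,\qquad
\eps\int_{\Gamma_\eps}\phi=\int_{\oo\times\Gamma}\T\phi,\qquad
\nY\T\phi=\T(\eps\nabla\phi).
\]
Put $\|\phi\|_{(\sigma)}=\|\phi\|+\sigma\|\nabla\phi\|$. By \cite{HB}, each
$\phi\in H^1(\oo_\eps)$ has an extension $\widetilde\phi$ with
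$\|\widetilde\phi\|_{H^1(\oo)}\le C\|\phi\|_{(1)}$. The Poincar\'e inequality on
each cell, the trace theorem on $Y_*$ and \eqref{mult} give
\begin{gather}
\|\T w-w\|_{L^2(\oo;H^1(Y_*))}+\|\T w-w\|_{L^2(\oo\times\Gamma)}
\le C\eps\|\nabla w\|\qquad(w\in H^1(\oo)),\label{unf}\\
\|P\Phi\|_{L^2(\oo\times Y_*)}\le C\|\Phi\|_{L^2(\oo;H^1(Y_*))}.\label{mult2}
\end{gather}

Griso's periodicity defect estimate \cite[Thm.~2.3]{Gr} states that for
$w\in H^1(\oo)$ there is $\Phi\in L^2(\oo;H^1_\per(Y))$ with
$\|\T\nabla w-\nabla w-\nY\Phi\|_{L^2(Y;H^1(\oo)^*)}\le C\sqrt\eps\|\nabla w\|$.
We take $w=\widetilde\phi$ and pair with $1_{Y_*}\DD P\nabla u$. The term with
$\Phi$ vanishes by the corrector equation, and so
\begin{equation}\label{defect}
\Big|\int_{\oo\times Y_*}\DD P\nabla u\cdot\T\nabla\phi
-\int_\oo d_\eff\nabla u\cdot\nabla\widetilde\phi\,\Big|
\le C\sqrt\eps\,\|u\|_{H^2(\oo)}\|\phi\|_{(1)} .
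\end{equation}

Let $J_\eps$ be a standard mollifier supported in $B_\eps(0)$, and let
$\oo'=\{z\in\oo:\operatorname{dist}(z,\partial\oo)>\eps\}$. We fold a
$y$-periodic function $\Psi$ by
\[
\F\Psi(x)=\int_{\oo'}J_\eps(x-z)\Psi(z,\tfrac x\eps)\dd z,\qquad
\F'\Psi(x)=\int_{\oo'}\eps\nabla J_\eps(x-z)\Psi(z,\tfrac x\eps)\dd z .
\]
Then $\eps\nabla\F\Psi=\F(\nY\Psi)+\F'\Psi$. The mollifier serves only to build
comparison functions and does not enter the equations.

\subsection{Auxiliary estimates}

\begin{lemma}[Folding error]\label{lem:fold}
For $\Psi\in(H^1\cap L^\infty)(\oo;L^2(Y_*))$,
\[
\|\T\F\Psi-\Psi\|+\|\F'\Psi\|
\le C\eps\|\nabla_x\Psi\|+C\sqrt\eps\,\|\Psi\|_{L^\infty(\oo;L^2(Y_*))}.
\]
\end{lemma}

\begin{proof}
If $\operatorname{dist}(x,\partial\oo)>(2+\sqrt d)\eps$, the two kernels have
integrals $1$ and $0$. Hence both $|\T\F\Psi-\Psi|$ and $|\T\F'\Psi|$ are bounded
at $(x,y)$ by $C\eps^{-d}\int_{B_{C\eps}(x)\cap\oo}|\Psi(z,y)-\Psi(x,y)|\dd z$.
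This gives the first term. The remaining points $x$ fill a layer of volume
$O(\eps)$, which gives the second.
\end{proof}

For the stability estimate, let $(\hu,\hth)$ be a pair in the class of weak
solutions which satisfies the weak form of \eqref{P} up to residuals
$\mathcal R_1,\mathcal R_2$. Put $W=|\nabla\hu|^2+|\eps\nabla\hth|^2$. We assume
that
\begin{equation}\label{thin}
\int_I\int_{B_{\eps r}(x)\cap\oo_\eps}W\le\Lambda(\eps r)^dr^\gamma
\qquad(x\in\oo_\eps,\ |I|\le r^2\le1),
\end{equation}
and that, for some $\varrho\in L^2(0,T)$ and all $\phi\in H^1\cap L^\infty$,
\begin{equation}\label{res}
|\langle\mathcal R_1,\phi\rangle|\le\varrho\big(\|\phi\|_{(1)}+\|\sqrt W\phi\|\big),
\qquad
|\langle\mathcal R_2,\phi\rangle|\le\varrho\big(\|\phi\|_{(\eps)}+\|\sqrt W\phi\|\big).
\end{equation}

\begin{lemma}[Stability]\label{lem:stab}
Let $(u_\eps,\theta_\eps)$ be a weak solution of \eqref{P}, and let both pairs be
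bounded by $M$. Put $e=u_\eps-\hu$ and $f=\theta_\eps-\hth$. There is
$\omega_1>0$, depending only on $M$ and the coefficients, such that $|e|\le
\omega_1$ on $(0,T')\times\oo_\eps$, $T'\le T$, implies
\[
\sup_{t\le T'}\big(\|e\|^2+\|f\|^2\big)
+\int_0^{T'}\big(\|\nabla e\|^2+\|\eps\nabla f\|^2\big)
\le C_{M,\Lambda,T}\Big(\|e(0)\|^2+\|f(0)\|^2+\int_0^T\varrho^2\Big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: A weighted energy inequality.} Let $w$ be a component of $e$, with
$\sigma=1$, or let $w=f$, with $\sigma=\eps$. Let $A$ be the corresponding
diffusion matrix, and let $n\ge1$ and $W_j=\min\{W,j\}$. We solve
\[
-\dot\varphi+\sigma^2\cL_A\varphi+\lambda\varphi=nW_j,\qquad\varphi(T)=0 .
\]
By covering, \eqref{thin} also holds with $\eps r$ replaced by $r$ and $\Lambda$
by $C\Lambda$. For either value of $\sigma$, the Gaussian bound \eqref{gauss}
therefore gives
\[
0\le\varphi\le Cn\Lambda\sum_{r\in2^{\mathbb Z}}r^\gamma e^{-\lambda r^2/4}
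\le Cn\Lambda\lambda^{-\gamma/2}.
\]
We fix $\lambda$, independently of $j$, so that $\varphi\le1$. Let
$H=1+\varphi-\varphi^2/4\in[1,2]$. As a function of $\varphi$, it has
$H'\in[\frac12,1]$ and $H''=-\frac12$.

We test the equation for $w$ with $2Hw$ and the equation for $\varphi$ with
$H'w^2$. The two mixed terms $\pm2\sigma^2\int H'wA\nabla w\cdot\nabla\varphi$
cancel, and we obtain
\begin{multline*}
\frac{\dd}{\dd t}\int Hw^2+2\sigma^2\int HA\nabla w\cdot\nabla w
+\frac{\sigma^2}2\int w^2A\nabla\varphi\cdot\nabla\varphi+\frac n2\int W_jw^2\\
\le\lambda\|w\|^2+2\langle\dot w+\sigma^2\cL_Aw,Hw\rangle .
\end{multline*}
In the last bracket the surface term is nonpositive, and the difference of the
reaction terms is at most $C|e|$. The difference of the coupling terms is at most
\[
C|\nabla e|\,|\eps\nabla f|+C\sqrt W\big(|\nabla e|+|\eps\nabla f|\big).
\]
To the residual we apply \eqref{res} with
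$\|Hw\|_{(\sigma)}\le2\|w\|_{(\sigma)}+\sigma\|w\nabla\varphi\|$, and we absorb
the gradient terms on the left. Put
\begin{gather*}
X_w=\int_0^t\|\sigma\nabla w\|^2,\qquad Z_w=\int_0^t\|\sqrt Ww\|^2<\infty,\\
\mathcal D=\|e(0)\|^2+\|f(0)\|^2+\int_0^t\big(\varrho^2+\|e\|^2+\|f\|^2\big).
\end{gather*}
Integrating in time and letting $j\to\infty$, we arrive at
\[
\|w(t)\|^2+X_w+nZ_w
\le C_1\Big(\|w\|_\infty\sqrt{X_eX_f}+\sqrt{Z_w(X_e+X_f)}+Z_w\Big)+C_n\mathcal D .
\]
Here $C_1$ depends only on the coefficients, and not on $n$ or $\Lambda$.

\emph{Step 2: Absorption.} For $n\ge2C_1$, Young's inequality gives
\[
\|w(t)\|^2+X_w\le C_2\|w\|_\infty\sqrt{X_eX_f}+\frac{C_2}n(X_e+X_f)+C_n\mathcal D .
\]
Take $w=f$ and $n\ge4C_2$. Since $|f|\le2M$, we get
$\|f(t)\|^2+X_f\le C_MX_e+C_n\mathcal D$. Inserting this into the inequalities
for the components of $e$ gives
\[
\|e(t)\|^2+X_e\le C_M(\omega_1+1/n)X_e+C_n\mathcal D .
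\]
We choose $\omega_1$ and $n$ with $C_M(\omega_1+1/n)\le1/2$ and apply
Gr\"onwall's lemma.
\end{proof}

\subsection{The main theorem and its proof}

\begin{theorem}\label{thm:main}
Let $(u_\eps,\theta_\eps)$ and $(u,\Theta)$ be the solutions from Theorems
\ref{thm:eps} and \ref{thm:lim}, and suppose that
\[
\|\T u^0_\eps-u^0\|_{L^2(\oo\times Y_*)}
+\|\T\theta^0_\eps-\Theta^0\|_{L^2(\oo\times Y_*)}\le C_0\sqrt\eps .
\]
Then for every $T>0$ there is $C>0$ such that \eqref{main} holds for all
$\eps\le\eps_0$. Moreover,
$\|u_\eps-u\|_{L^\infty((0,T)\times\oo_\eps)}\le C\eps^{\gamma/(2\gamma+d)}$.
\end{theorem}

The hypothesis holds, for example, for $u^0_\eps=u^0$ and
$\theta^0_\eps=\Theta^0(x,x/\eps)$.

\begin{proof}
We construct a pair $(\hu,\hth)$ to which Lemma \ref{lem:stab} applies. The
letter $\varrho$ stands for any function of time with
$\|\varrho\|_{L^2(0,T)}\le C\sqrt\eps$.

\medskip\noindent\textbf{Part A: The approximate temperature.}
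Put $\hth=\F\Theta$. This function is uniformly bounded. Lemma \ref{lem:fold} and
Theorem \ref{thm:lim} give
\begin{equation}\label{appth}
\sup_t\|\T\hth-\Theta\|\le C\sqrt\eps,\qquad
\|\T(\eps\nabla\hth)-\nY\Theta\|\le\varrho .
\end{equation}
For $x\in B_\eps(x_0)$ we have
\[
|\eps\nabla\hth(x)|^2\le C+C\eps^{-d}\int_{B_{2\eps}(x_0)\cap\oo}
|\nY\Theta(z,\tfrac x\eps)|^2\dd z .
\]
By \eqref{limmor}, $|\eps\nabla\hth|^2$ satisfies \eqref{thin} uniformly in
$\eps$.

\medskip\noindent\textbf{Part B: The approximate concentrations.}
Put $\bar u(t)=e^{-\eps\cA}u(t)$. Extend each component of $\nabla\bar u$ beyond
$\oo$ by even reflection, and set
\[
\xi=J_\eps*\nabla\bar u,\qquad\hu=\bar u+\eps\chi^\eps\cdot\xi .
\]
From \eqref{gauss} and \eqref{grad} we get
$|\nabla\bar u|+|\xi|+\eps|\nabla\xi|\le C$ and $|\bar u-u|\le C\sqrt\eps$. The
spectral theorem and $D(\cA)\subset H^2(\oo)$ give
\begin{equation}\label{spec}
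\|\nabla(\bar u-u)\|+\|\dot{\bar u}-\dot u\|_{H^1(\oo)^*}
+\eps\|\dot{\bar u}\|_{H^1(\oo)}+\sqrt\eps\,\|\bar u\|_{H^2(\oo)}\le\varrho .
\end{equation}
We have $\nabla\hu=P^\eps\xi+q$ with
$q=\nabla\bar u-\xi+\eps(\nabla\xi)^\top\chi^\eps$, so that $|q|\le C$ and
$\|q\|\le\varrho$. By the first bound in \eqref{mult}, $|\nabla\hu|^2$ satisfies
\eqref{thin} uniformly in $\eps$. Further, \eqref{unf}, \eqref{mult2} and
\eqref{spec} give
\[
\|P(\T\xi-\nabla u)\|\le C\eps\|\nabla\xi\|+C\|\xi-\nabla u\|\le\varrho .
\]
Altogether,
\begin{equation}\label{appu}
\|\T\hu-u\|_\infty\le C\sqrt\eps,\qquad
\|\T\nabla\hu-P\nabla u\|+\|\T\dot{\hu}-\dot{\bar u}\|\le\varrho .
\end{equation}

\medskip\noindent\textbf{Part C: The residuals.}

\emph{Step 1: The coupling terms.} Let $S$ be $\tau$ or $\mu$. We write
\begin{multline*}
S\T\nabla\hu\cdot\T(\eps\nabla\hth)-SP\nabla u\cdot\nY\Theta\\
=S(\T\nabla\hu-P\nabla u)\cdot\T(\eps\nabla\hth)
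+SP\nabla u\cdot\big(\T(\eps\nabla\hth)-\nY\Theta\big).
\end{multline*}
Since $\nabla u$ is bounded, \eqref{appth}, \eqref{appu} and \eqref{mult2} yield
\begin{equation}\label{prod}
\Big|\int_{\oo_\eps}S^\eps\nabla\hu\cdot\eps\nabla\hth\;\phi
-\int_{\oo\times Y_*}SP\nabla u\cdot\nY\Theta\;\T\phi\Big|
\le\varrho\big(\|\sqrt W\phi\|+\|\phi\|_{(\eps)}\big).
\end{equation}

\emph{Step 2: The temperature equation.} For $z\in\oo'$, the function
$\Theta(t,z,x/\eps)$ solves the rescaled cell equation on $\eps\cO$. We test it
with $J_\eps(\cdot-z)\phi$, which vanishes near $\partial\oo$, and integrate over
$z$. The time derivative and the surface term become exactly those of $\hth$.
What remains is
\begin{align*}
\langle\mathcal R_2,\phi\rangle
={}&\int_{\oo_\eps}\KK^\eps\F'\Theta\cdot\eps\nabla\phi
-\int_{\oo_\eps}\operatorname{tr}\F'(\KK\nY\Theta)\,\phi\\
&+\int_{\oo_\eps}\big(\F(\mu P\nabla u\cdot\nY\Theta)
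-\mu^\eps\nabla\hu\cdot\eps\nabla\hth\big)\phi .
\end{align*}
The first two integrals are at most $\varrho\|\phi\|_{(\eps)}$ by Lemma
\ref{lem:fold}. In the third, $\mu P$ depends only on $y$ and can be taken out of
$\F$. By Theorem \ref{thm:lim}, the remaining factor $\nabla u\otimes\nY\Theta$
belongs to $L^2(0,T;H^1(\oo;L^2(Y_*)))$ and to
$L^\infty((0,T)\times\oo;L^2(Y_*))$. Lemma \ref{lem:fold} and \eqref{mult2}
therefore give
\[
\Big|\int_{\oo_\eps}\F(\mu P\nabla u\cdot\nY\Theta)\,\phi
-\int_{\oo\times Y_*}\mu P\nabla u\cdot\nY\Theta\;\T\phi\Big|
\le\varrho\|P\T\phi\|\le\varrho\|\phi\|_{(\eps)}.
\]
Together with \eqref{prod}, this proves \eqref{res} for $\mathcal R_2$.

\emph{Step 3: The concentration equations.} We unfold each term of
$\langle\mathcal R_1,\phi\rangle$ and subtract the first equation of \eqref{P0}
tested with $\widetilde\phi$. The time derivatives differ by at most
$\varrho\|\phi\|_{(1)}$, by \eqref{appu}, \eqref{unf} and \eqref{spec}. The same
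bound holds for the diffusion terms, by \eqref{appu} and \eqref{defect}. It holds
for the reaction and surface terms by \eqref{appu}, \eqref{unf} and
$|\T v_\eps-\mathbb V|\le C\eps$. For the Soret term we use \eqref{prod} and
\[
\Big|\int_{\oo\times Y_*}\tau P\nabla u\cdot\nY\Theta\,(\T\phi-\widetilde\phi)\Big|
\le C\|P(\T\phi-\widetilde\phi)\|\le C\eps\|\phi\|_{(1)},
\]
which follows from \eqref{mult2} and \eqref{unf}. By \eqref{drift}, the integral
containing $\widetilde\phi$ equals $\int_\oo b\cdot\nabla u\,\widetilde\phi$.
This proves \eqref{res} for $\mathcal R_1$.

\medskip\noindent\textbf{Final step.}
By \eqref{unif} and \eqref{limmor}, the difference $u_\eps-u$ is H\"older
continuous uniformly in $\eps$. Interpolation gives
\begin{equation}\label{interp}
\|u_\eps(t)-u(t)\|_\infty\le C\|u_\eps(t)-u(t)\|^{2\gamma/(2\gamma+d)}.
\end{equation}
For small $\eps$, the left-hand side is below $\omega_1/4$ at $t=0$. As long as
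it is at most $\omega_1/2$, we have $|u_\eps-\hu|\le\omega_1$, and Lemma
\ref{lem:stab} gives $\|u_\eps(t)-u(t)\|\le C\sqrt\eps$. For small $\eps$,
estimate \eqref{interp} then improves the bound to $\omega_1/4$. By continuity,
Lemma \ref{lem:stab} applies on the whole interval $[0,T]$. Combined with
\eqref{appth} and \eqref{appu}, it proves \eqref{main}. For the finitely many
remaining values of $\eps$, \eqref{main} follows from \eqref{unif} after
enlarging $C$. The uniform estimate follows from \eqref{interp}.
\end{proof}

\section{Discussion}\label{sec:disc}

\textbf{Is the rate optimal?} It is. Take $\cO=\rr^d$, $\KK=I$, $R=0$,
$u^0_\eps=u^0=0$, $\Theta^0=1+\sin2\pi y_1$ and $\theta^0_\eps=\Theta^0(x/\eps)$.
Then $u_\eps=u=0$ and $\Theta-1=e^{-4\pi^2t}\sin2\pi y_1$, which vanishes at
$y_1=0$. By reflection, $\theta_\eps(t,\eps y)-1$ converges locally uniformly to
the solution of the heat equation with initial value $\sin2\pi|y_1|$. That
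solution is positive at $y_1=0$ for small $t>0$. So the error is of order one on
each cell touching $\{x_1=0\}$. These cells fill a volume of order $\eps$, and
the left-hand side of \eqref{main} is at least $c\sqrt\eps$.

\medskip
\textbf{What does the mollifier hide?} In \cite{MR} the Soret term disappears in
the limit for every $\delta>0$, and the cell equation contains $\nabla^\delta u$
in place of $\nabla u+\nY U$. In \eqref{P0} the microscopic temperature gradient
drives the macroscopic drift \eqref{drift}. This drift vanishes if $\tau_i$ is a
constant multiple of $\DD_i$, but not in general. Take $N=1$, $\cO=\rr^d$,
$\tau=I$ and a smooth $\DD$ with $\chi^1\ne0$. Choose $u^0=x_1$ and
$\Theta^0=\chi^1+\mathrm{const}$. At $t=0$,
\[
b\cdot\nabla u=\int_Y(e_1+\nY\chi^1)\cdot\nY\chi^1\dd y=\int_Y|\nY\chi^1|^2\dd y>0 .
\]
Since $b\cdot\nabla u$ is continuous in time with values in $L^1(\oo)$, the
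function $u$ does not solve the equation without drift. Letting $\delta\to0$
after homogenization thus does not recover the limit of the unmollified model.

\medskip
\textbf{Other reactions and scalings.} If $N=1$ and $R$ is only globally
Lipschitz, as in \cite{MR}, comparison with an ordinary differential equation
bounds the concentrations on $[0,T]$. After cutting off $R$ beyond that bound,
our theorems apply on $[0,T]$, with $\eps_0$ depending on $T$.

Suppose next that the coupling terms carry the factors $\eps^\alpha$ and
$\eps^\beta$ with $\alpha,\beta\ge1$. Theorem \ref{thm:eps} and Lemma
\ref{lem:stab} are unchanged, because their proofs are uniform when $\tau$ and
$\mu$ are multiplied by numbers in $[0,1]$. If $\alpha>1$, we put $\tau=0$ in
\eqref{P0} and treat the Soret term as a further residual. It is bounded by
$C\eps^{\alpha-1}\|\nabla\hu\|\,\|\sqrt W\phi\|$, so \eqref{main} holds with
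$\sqrt\eps+\eps^{\alpha-1}$ in place of $\sqrt\eps$. The case $\beta>1$ is
treated in the same way.

\medskip
\textbf{What remains open.} Our proof needs $\eps\le\eps_0$, and $\eps_0$ depends
on the size of the data. It does not decide global solvability for large data and
arbitrary $\eps$. It also does not cover $\alpha<1$, $\beta<1$, or the scaling of
\cite{KAM} with conductivity and coupling of order one.

\appendix
\section{Linear parabolic estimates}\label{app}

Let $G$ be $\oo_\eps$, $\oo$ or the periodic cell $\cO/\mathbb Z^d$. Let $\cL_A$
be the Neumann realization of $-\DIV A\nabla$ on $G$, where $A$ is symmetric,
measurable, bounded and uniformly elliptic.

Uniformly in $\eps$, the intrinsic distance of $G$ is comparable to the Euclidean
one, balls of radius $r\le1$ have volume comparable to $r^d$, and the
scale-invariant Poincar\'e inequality holds with an enlarged ball on the right.
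For $\oo_\eps$ and $r\le c\eps$, this is because only finitely many Lipschitz
configurations occur. For larger $r$ it follows from the Poincar\'e inequality on
pairs of adjacent cells and the discrete Poincar\'e inequality on boxes in
$\mathbb Z^d$.

These properties imply the parabolic Harnack inequality, H\"older continuity of
local solutions up to the boundary, and Gaussian bounds \cite{St,GSC}. More
precisely, the heat kernel $k_t$ of $\cL_A$ is symmetric, nonnegative and has
mass one. With $\mathcal G_t(x)=t^{-d/2}e^{-c|x|^2/t}$, it satisfies
\begin{equation}\label{gauss}
\begin{aligned}
k_t(x,z)+t|\partial_tk_t(x,z)|&\le C\mathcal G_t(x-z),\\
|k_t(x,z)-k_t(x',z)|&\le C\big(|x-x'|/\sqrt t\,\big)^{\gamma_0}\mathcal G_t(x-z)
\qquad(|x-x'|\le\sqrt t\,),
\end{aligned}
\end{equation}
for $t$ in any fixed bounded interval. The constants $C$, $c$ and
$\gamma_0\in(0,1)$ do not depend on $\eps$. Summing over balls of radius $r$
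gives
\begin{equation}\label{pot}
\int_{\{r^2/4\le t-s\le r^2\}}\mathcal G_{t-s}(x-z)\dd|\ff|(s,z)\le C[\ff]_r .
\end{equation}

For the Neumann Laplacian on a bounded convex domain one also has
$|\nabla_xk_t|\le Ct^{-1/2}\mathcal G_t$ for bounded $t$ \cite{WY}. After a
linear change of variables this applies to the operator $\cA$ on $\oo$, and so
\begin{equation}\label{grad}
|\nabla e^{-t\cA}\phi|(x)\le Ct^{-1/2}\int_\oo\mathcal G_t(x-z)|\phi(z)|\dd z,
\qquad\|\nabla e^{-t\cA}\phi\|_\infty\le C\Lip\phi .
\end{equation}

\begin{lemma}\label{lem:lin}
Let $w$ be a bounded weak solution of $\dot w+\sigma^2\cL_Aw=\ff$ on
$(0,T)\times G$, where $0<\sigma\le1$ and $\ff$ is the sum of an integrable
function and a bounded surface density. The constants below do not depend on $T$.
\begin{enumerate}
\item[(i)] For $r\le1$ we have
$[\,|\sigma\nabla w|^2]_r\le C\osc_{2r}w\,\big(\osc_{2r}w+[\ff]_r\big)$.
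\item[(ii)] Let $\sigma=1$ and $\rho\le1$, and suppose that
$[\ff]_r\le\Lambda(r/\rho)^\gamma$ for all $r\le\rho$. Then
\[
\osc_rw\le C\big(\Lambda+\|w\|_\infty+\Lip w(0)\big)(r/\rho)^\gamma
\qquad(r\le\rho).
\]
The same holds for $\sigma<1$, with $C$ depending on $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), test on $I\times B_{2r}(x)$ with $\zeta^2(w-\bar w)$. Here $\zeta$ is a
spatial cut-off and $\bar w$ is a constant with $|w-\bar w|\le\osc_{2r}w$ on this
cylinder.

For (ii), consider two points at parabolic distance at most $r$, the later one at
time $t$. We use Duhamel's formula from $t_0=(t-4\rho^2)_+$. By \eqref{gauss},
the free part changes between the two points by at most
$C\|w\|_\infty(r/\rho)^{\gamma_0}$ if $t_0>0$, and by at most
$Cr^{\gamma_0}\Lip w(0)$ if $t_0=0$. By \eqref{pot} and \eqref{gauss}, the time
lags comparable to $s^2$ contribute at most
$C\Lambda(s/\rho)^\gamma\min\{1,(r/s)^{\gamma_0}\}$. Summing over dyadic
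$s\le2\rho$ gives the claim, because $\gamma<\gamma_0$. For $\sigma<1$, the
kernel $k_{\sigma^2t}$ satisfies \eqref{gauss} with the same $\gamma_0$ and with
constants depending on $\sigma$.
\end{proof}

\end{document}
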